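\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ecc}{ecc}

\begin{document}

\centerline{\bf\Large Weakly modular groups of dimension two}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract}
Systolic, weakly systolic, cubical and Helly groups act geometrically on weakly modular graphs. Each of these classes is biautomatic, but the proofs depend on the local structure of the class. We show that in dimension two weak modularity alone produces canonical paths: every weakly modular group of rational cohomological dimension at most two is automatic and semihyperbolic. If the graph is modular or pseudo-modular, then the group is Helly, and thus biautomatic. The same conclusions hold when the bound on the dimension is replaced by a sublinear bound on the filling radius of $2$-cycles. The main step is to prove that the slices of all intervals are uniformly hyperbolic.}

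\section{Introduction}

This paper concerns \emph{weakly modular groups}, that is, groups acting geometrically on weakly modular graphs. These graphs are defined by the triangle and quadrangle conditions \cite{Ch}. They include the median, modular, bridged, weakly bridged and Helly graphs, and their relation to nonpositive curvature is developed in \cite{CCHO}.

Biautomaticity is known for several families of weakly modular groups. It was proved for cubical groups by Niblo and Reeves \cite{NR}, for systolic groups by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}, and for Helly groups in \cite{Helly}. Chalopin, Chepoi and Giocanti \cite{CCG} proved it for groups acting geometrically on graphs with convex balls, hence for weakly systolic groups. Oyakawa \cite{Oy} recently treated $7$-located $5$-systolic groups. Each proof uses special local cells, such as cubes or cliques, to define a canonical step towards a basepoint.

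An arbitrary weakly modular graph has no such cells. It does satisfy the falsification by fellow traveler property \cite{CCG}, so a given geodesic can be followed when one of its ends is moved. The difficulty is to choose all paths simultaneously. To our knowledge, it has not been known whether weakly modular groups are automatic, or even combable, already in cohomological dimension two.

We settle this case with no assumption on the local structure. Say that a graph $G$ has \emph{sublinear filling radius} if there is a function $\varepsilon(n)=o(n)$ such that every rational $2$-cycle of the Rips complex $X_2(G)$, whose vertex set $Z$ has at most $n^2$ elements, is a boundary in $X_{\varepsilon(n)}(Z)$. This condition is modeled on asymptotic rank at most two \cite{We}.

\begin{theorem}\label{main}
Let $\Gamma$ act geometrically on a weakly modular graph $G$. Suppose that
\begin{equation}\tag{$*$}
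\cd_\Q\Gamma\le 2\qquad\text{or}\qquad G\text{ has sublinear filling radius.}
\end{equation}
Then $\Gamma$ is automatic and semihyperbolic. If moreover $G$ is pseudo-modular (for instance, modular), then $\Gamma$ is Helly, and therefore biautomatic.
\end{theorem}

The theorem falls short of biautomaticity for all weakly modular groups. We do not treat higher dimension, and outside the pseudo-modular case the automatic structure and the bicombing that we construct are different path systems.

Under the hypotheses of Theorem \ref{main}, the proof consists of the following results:
\begin{itemize}
\item the slices of the intervals of $G$ are uniformly hyperbolic; consequently, within an interval, minimal upper bounds are unique up to a bounded error (Section \ref{s:slices});
\item the centers of the slices form a bounded bicombing (Section \ref{s:semi});
\item a monotone operator on down-sets defines an automatic structure (Section \ref{s:auto});
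\item if $G$ is pseudo-modular, then $G$ is coarse Helly (Section \ref{s:helly}).
\end{itemize}

Some ingredients have known antecedents. Choosing paths inside the slices of an interval goes back to Osajda and Przytycki \cite{OP} for systolic complexes. Deducing fellow traveling from inclusions is the method of \cite{JS,CCG}. Recording the local shape of a distance function by an automaton is the cone type method of Cannon, used in \cite{NS,La}. Section \ref{s:helly} follows the pattern of the topological Helly theorem. Its conclusion was known for weakly modular graphs with certain forbidden subgraphs, including the hereditary modular graphs \cite[Section 5]{Helly}.

\section{Preliminaries}

\subsection{Graphs}
Graphs are simple and connected, and $d$ is the path metric. We write $B_r(x)$ for balls and $I(u,v)=\{x:d(u,x)+d(x,v)=d(u,v)\}$ for intervals.

Fix a basepoint $u$. The \emph{level} of $x$ is $|x|=d(u,x)$. We write $x\le y$ if $x\in I(u,y)$, and $\dn y=I(u,y)$. A \emph{lower neighbor} of $x$ is a neighbor of level $|x|-1$. The graph $G$ is \emph{weakly modular} if, for every basepoint,
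\begin{itemize}
\item[(TC)] two adjacent vertices of the same level have a common lower neighbor;
\item[(QC)] two distinct lower neighbors of a vertex have a common lower neighbor.
\end{itemize}

Any three vertices $x,y,z$ have a \emph{quasi-median} $x_1y_1z_1$. This means that some geodesic from $x$ to $y$ passes through $x_1$ and then $y_1$, that the same holds for the other two pairs, and that the three intervals between $x_1,y_1,z_1$ meet only in their common ends. In a weakly modular graph quasi-medians are \emph{strongly equilateral}: their sides have a common length $k$, and each corner is at distance $k$ from every vertex of the opposite interval \cite{Ch}.

A graph is \emph{pseudo-modular} if any three pairwise intersecting balls have a common vertex \cite{BM}. Such graphs are weakly modular, and modular graphs are pseudo-modular. A graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. It is \emph{coarse Helly} if this holds after all radii are increased by a fixed constant. It has \emph{$\beta$-stable intervals} if $I(u,v)$ and $I(u,v')$ are at Hausdorff distance at most $\beta$ whenever $v$ and $v'$ are adjacent.

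\subsection{Rips complexes and group actions}
For a set $Z$ of vertices, the simplices of $X_r(Z)$ are the finite subsets of $Z$ of diameter at most $r$. All chains have rational coefficients.

From now on, $\Gamma$ acts geometrically (properly and cocompactly) on a weakly modular graph $G$ with at least two vertices, and $(*)$ holds. A \emph{constant} depends only on $G$ and $\Gamma$. Let $N(r)$ be the largest cardinality of a ball of radius $r$, and set $M(r)=rN(r)$.

A group is \emph{Helly} if it acts geometrically on a Helly graph. It is \emph{semihyperbolic} if it has an equivariant bounded quasi-geodesic bicombing \cite{AB}. It is \emph{automatic} if some regular language over a finite generating set maps onto the group, and any two words of the language whose values are equal or differ by a generator on the right fellow travel synchronously, with a uniform bound \cite{E}.

We use the following three results.

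\begin{theorem}[{\cite[Proposition 5.1]{HM}}]\label{HM}
A connected graph that is not hyperbolic contains arbitrarily long $18$-biLipschitz embedded cycles.
\end{theorem}

\begin{theorem}[{\cite[Section 5]{CDV}}]\label{CDV}
For all $h,q,C$ there is $C'$ with the following property. In an $h$-hyperbolic graph, any finite family of $q$-quasiconvex sets that are pairwise at distance at most $C$ is met by a single ball of radius $C'$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 1.5]{Helly}}]\label{CH}
A group acting geometrically on a coarse Helly graph with $\beta$-stable intervals is Helly. Helly groups are biautomatic.
\end{theorem}

\subsection{The basepoint order}
The lemmas of this subsection do not use $(*)$. The following function measures the failure of $x\le y$:
\[
\delta(x,y)=\delta_u(x,y)=\min\{|x|-|w|:\ w\le x,\ w\le y\}.
\]
Clearly $\delta(x,y)=0$ if and only if $x\le y$, and $\delta(x,y)-\delta(y,x)=|x|-|y|$.

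\begin{lemma}\label{delta}
The function $\delta$ has the following properties.
\begin{enumerate}
\item If $y,z\le x$, then $\delta(y,z)\le |x|-|z|$.
\item $\delta(x,z)\le\delta(x,y)+\delta(y,z)$. In particular, $\delta$ is nondecreasing in the first variable and nonincreasing in the second.
\item $\delta(x,y)\le d(x,y)\le\delta(x,y)+\delta(y,x)$.
\item If $x,y\in I(u,v)$, then $\delta_u(x,y)=\delta_v(y,x)$.
\item Let $z\le x\le p$ and $z\le y\le p$. Then $\delta_z(x,y)=\delta_u(x,y)$. Moreover, $I(z,p)$ contains a lower bound $m$ and an upper bound $w$ of $\{x,y\}$ with $|x|-|m|=|w|-|y|=\delta(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $z$ be a lower neighbor of $x$, and use induction on $|x|-|y|$. The case $y=x$ is clear. Otherwise take a lower neighbor $x_1$ of $x$ with $y\le x_1$. If $x_1=z$, we are done. If not, (QC) gives a common lower neighbor $z_1$ of $x_1$ and $z$, and the induction hypothesis applies to $x_1,y,z_1$. The general case follows by repeating this along a geodesic from $x$ to $z$.

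(2) Let $a$ realize $\delta(x,y)$ and let $b$ realize $\delta(y,z)$. By (1), there is $w\le a,b$ with $|a|-|w|\le|y|-|b|$. This $w$ gives the inequality.

(3) By (TC), $\delta\le1$ on adjacent vertices, so (2) gives the first inequality. The second is immediate.

(4) On $I(u,v)$, the order with basepoint $v$ is the reverse of $\le$. Hence $\delta_v(y,x)$ is the minimum of $|w|-|y|$ over all $w$ with $x,y\le w\le v$. By (1), $\delta_u(x,y)\le\delta_v(y,x)$. The opposite inequality is symmetric.

(5) Apply (4) to $I(z,p)$ and to $I(u,p)$ to get $\delta_z(x,y)=\delta_p(y,x)=\delta_u(x,y)$. Take for $m$ and $w$ vertices realizing the first two quantities.
\end{proof}

If $z\le v$ and $v'$ is adjacent to $v$, then $\delta(z,v')\le\delta(v,v')\le1$. Thus $G$ has $1$-stable intervals.

\begin{lemma}\label{gate}
Let $x$ be a vertex and $Y$ a set of vertices.
\begin{enumerate}
\item If $Y$ is finite, then $Y\cup\{x\}$ has a lower bound $w$ with $d(x,w)\le\sum_{y\in Y}\delta(x,y)$.
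\item If $\delta(x,y)\le r$ for all $y\in Y$, then $Y\cup\{x\}$ has a lower bound $w$ with $d(x,w)\le M(r)$.
\item In (2), suppose that each $y\in Y$ has a common upper bound with $x$. Then $w$ can be chosen above any given lower bound $z$ of $Y\cup\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), treat the vertices of $Y$ one at a time and use the monotonicity of $\delta$. For (2), replace each $y$ by a vertex $m_y\le x,y$ in $B_r(x)$. At most $N(r)$ distinct vertices arise, and (1) applies. For (3), choose $m_y\ge z$ by Lemma \ref{delta}(5), and apply (1) with basepoint $z$.
\end{proof}

\begin{lemma}\label{cone}
If $d(u,\cdot)-d(u',\cdot)$ is constant on $B_1(x)$, then for every vertex $y$ we have $x\in I(u,y)$ if and only if $x\in I(u',y)$.
\end{lemma}

\begin{proof}
It suffices to show that $x\notin I(u,y)$ if and only if some neighbor $w$ of $x$ satisfies
\[
d(u,w)+d(w,y)<d(u,x)+d(x,y).
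\]
The existence of such a $w$ clearly implies $x\notin I(u,y)$. Conversely, let $x\notin I(u,y)$, and let $x_1u_1y_1$ be a quasi-median of $x,u,y$. If $x_1\ne x$, take $w\in I(x,x_1)$. If $x_1=x$, the quasi-median has positive size, and we take $w\in I(x,u_1)$. Then $d(u,w)=d(u,x)-1$, and $d(w,y)\le d(x,y)$ because the quasi-median is strongly equilateral.
\end{proof}

\section{Slices of intervals}\label{s:slices}

For $0\le t\le d(u,v)$, the \emph{slice} $\Sigma_t(u,v)$ is the set of vertices of level $t$ in $I(u,v)$. On a slice, $\delta$ is a metric and $\delta\le d\le2\delta$. We make the slice into a graph by joining $p$ and $q$ when $\delta(p,q)=1$. By Lemma \ref{delta}(5), the ends of such an edge have a common lower neighbor and a common upper neighbor in $I(u,v)$. The goal of this section is the following result.

\begin{theorem}\label{hyp}
There is a constant $h$ such that geodesic triangles in all slices of $G$ are $h$-slim.
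\end{theorem}

\subsection{Geodesics in slices}

\begin{lemma}\label{step}
Let $p,q\in\Sigma=\Sigma_t(u,v)$ with $\delta(p,q)=j\ge1$, and let $y\le v$ be an upper bound of $\{p,q\}$. There are a lower neighbor $a$ of $p$ and a vertex $b$ with $a,q\le b\le y$ and $|b|=t+j-1$. Every neighbor $p'$ of $a$ in $I(a,b)$ lies in $\Sigma$ and satisfies $\delta(p,p')=1$ and $\delta(p',q)=j-1$.
\end{lemma}

\begin{proof}
Let $m$ realize $\delta(p,q)$, and let $a\ge m$ be a lower neighbor of $p$. Then $\delta(a,q)\le j-1$, and equality holds by the triangle inequality. Lemma \ref{delta}(5) provides $b$. We have $\delta(p,p')\le1$, and $\delta(p',q)\le j-1$ by Lemma \ref{delta}(1). Again both inequalities must be equalities.
\end{proof}

Consequently, $\delta$ is the path metric of $\Sigma$, and two vertices of $\Sigma$ below a vertex $y\le v$ are joined by a geodesic of $\Sigma$ lying below $y$. Exchanging $u$ and $v$, we see that two vertices of $\Sigma$ above a vertex $m$ are joined by a geodesic lying above $m$.

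\subsection{Fillings}

\begin{lemma}\label{fill}
A closed walk $\gamma$ of length $n$ in $G$ bounds a $2$-chain of $X_2(G)$ with at most $4n^2$ vertices, each of which lies below a vertex of $\gamma$.
\end{lemma}

\begin{proof}
By (TC), we may replace each edge with ends of equal level by two edges through a common lower neighbor. The new walk starts at a vertex $p$, and has at most $n$ upward steps and at most $n$ downward steps.

Suppose that an upward step is followed by a downward step. If they form a backtrack, delete both. Otherwise use (QC) to replace them by a downward step followed by an upward step. The vertices involved span a simplex of $X_2(G)$. Each move decreases the number of pairs formed by an upward step and a later downward step. After at most $n^2$ moves, the walk descends from $p$ to a vertex $m$ and then ascends to $p$.

Now start the walk at $m$, and repeat the procedure with basepoint $m$. After at most $n^2$ further moves the walk is trivial, since it cannot descend from $m$. All vertices of this second stage lie in $I(m,p)\subseteq\dn p$. Each move adds at most one vertex, which gives the bound.
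\end{proof}

In particular, $H_1(X_2(G);\Q)=0$. Condition $(*)$ is used only through the next lemma.

\begin{lemma}\label{two}
For every $A$ there is a function $\eta(n)=o(n)$, with $\eta\ge2$, that has the following property. Let a $1$-cycle $\ell$ bound two $2$-chains $c^+,c^-$ of $X_2(G)$, whose vertex sets $Z^+,Z^-$ have at most $An^2$ elements each. Then $\ell$ bounds a $2$-chain of $X_{\eta(n)}(G)$ all of whose vertices are within distance $\eta(n)$ of both $Z^+$ and $Z^-$.
\end{lemma}

\begin{proof}
First suppose that $\cd_\Q\Gamma\le2$. The chain modules $C_i$ of $X_2(G)$ are projective over $\Q\Gamma$, because the stabilizers are finite. Since $0\to Z_1\to C_1\to C_0\to\Q\to0$ is exact, the module $Z_1$ of $1$-cycles is projective. Hence the surjection $\partial\colon C_2\to Z_1$ has an equivariant section $s$. There are finitely many orbits of triangles, so $s\partial$ moves supports by at most a constant. The chain $s(\ell)=s\partial c^+=s\partial c^-$ has the required property.

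Now suppose that $G$ has sublinear filling radius. Then $c^+-c^-=\partial e$ for a $3$-chain $e$ of $X_\eta(Z^+\cup Z^-)$, where $\eta=o(n)$. Write $e=e^++e^-$, where $e^+$ consists of the simplices meeting $Z^+$. The chain
\[
c=c^+-\partial e^+=c^-+\partial e^-
\]
has boundary $\ell$. By the first expression its vertices are within distance $\eta$ of $Z^+$. By the second they belong to $Z^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Suppose not, and take the wedge of a sequence of slices whose hyperbolicity constants tend to infinity. By Theorem \ref{HM}, for arbitrarily large $n$ some slice $\Sigma_t(u,v)$ contains an $18$-biLipschitz cycle $\ell$ of length $n$. We view $\ell$ as a $1$-cycle of $X_2(G)$.

Route each edge of $\ell$ through a common lower neighbor of its ends, and apply Lemma \ref{fill}. We obtain a filling $c^-$ of $\ell$ with $O(n^2)$ vertices, each lying below a vertex of $\ell$. Using the basepoint $v$, we similarly obtain a filling $c^+$ whose vertices have level at least $t$. Let $c$ and $\eta=\eta(n)$ be given by Lemma \ref{two}.

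A vertex $z$ of $c$ is within distance $\eta$ of a vertex $z^-$ of $c^-$ and of a vertex of $c^+$. Hence $|z^-|\ge t-2\eta$. It follows that $d(z^-,\ell)\le2\eta$ and $d(z,\ell)\le3\eta$. Send each vertex of $c$ to a nearest vertex of $\ell$. The images of the vertices of any triangle are at pairwise distance at most $7\eta$ in $G$, and therefore at most $126\eta$ along $\ell$.

For large $n$ we have $126\eta<n/3$. Assign to each oriented edge of $c$ the signed length of the shorter arc of $\ell$ between the images of its ends. This cochain vanishes on the boundary of every triangle of $c$, but takes the value $n$ on $\ell=\partial c$, a contradiction.
\end{proof}

\subsection{Upper and lower bounds}
An interval of $G$ need not be a lattice. The next result is a substitute for this property.

\begin{proposition}\label{lattice}
There is a constant $\kappa$ such that the following holds for every nonempty $T\subseteq I(u,v)$.
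\begin{enumerate}
\item If $y,y'\in I(u,v)$ are upper bounds of $T$ and $y$ is minimal, then $\delta(y,y')\le\kappa$.
\item If $m,m'$ are lower bounds of $T$ and $m$ is maximal, then $\delta(m',m)\le\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{delta}(4), the two assertions are exchanged when $u$ and $v$ are exchanged. We prove (1). Set $k=\delta(y,y')$. For each $a\in T$, Lemma \ref{delta}(5) gives a vertex $m_a$ with $a\le m_a\le y,y'$ and $|m_a|=|y|-k$.

\medskip\noindent{\bf Case 1:} $T=\{a,b\}$.

By Lemma \ref{delta}(5), the pair $\{m_a,m_b\}$ has an upper bound of level $|m_a|+\delta(m_a,m_b)$ below $y$, and one of the same level below $y'$. The first is $y$ itself, by minimality. Thus $\delta(m_a,m_b)=k$ and $|y'|\ge|y|$.

Let $t=|m_a|+\lfloor k/2\rfloor$. Choose a vertex of level $t$ in each of the intervals $I(m_a,y)$, $I(m_b,y)$, $I(m_b,y')$, $I(m_a,y')$. By Lemma \ref{step}, these four vertices are the corners of a geodesic quadrilateral of $\Sigma_t(u,v)$ whose consecutive sides lie below $y$, above $m_b$, below $y'$, and above $m_a$. For $z$ on the first side and $z'$ on the third,
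\[
k=\delta(y,y')\le\delta(y,z)+\delta(z,z')=\lceil k/2\rceil+\delta(z,z').
\]
For $z$ on the fourth side and $z'$ on the second,
\[
k=\delta(m_a,m_b)\le\delta(z,z')+\delta(z',m_b)=\delta(z,z')+\lfloor k/2\rfloor.
\]
So both pairs of opposite sides are at distance at least $\lfloor k/2\rfloor$.

By Theorem \ref{hyp}, each vertex of the first side is within $2h$ of another side. Either one of them is within $2h$ of the third side, or two equal or consecutive ones are within $2h$ of the second and fourth sides respectively. Hence $\lfloor k/2\rfloor\le4h+1$, that is, $k\le\kappa_0:=8h+3$.

\medskip\noindent{\bf Case 2:} $T$ is arbitrary.

Each $m_a$ is a maximal lower bound of $\{y,y'\}$. By the dual of Case 1, $\delta(m_a,m_b)\le\kappa_0$ for all $a,b\in T$. Fix $a$, and apply Lemmas \ref{delta}(4) and \ref{gate}(2) with basepoint $y$. We obtain a vertex $w\le y$ that lies above all $m_b$ and satisfies $d(m_a,w)\le M(\kappa_0)$. By minimality $w=y$, so $k\le M(\kappa_0)$.
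\end{proof}

\begin{remark}
Proposition \ref{lattice} fails in dimension three. Consider $\mathbb Z^3$ with the $\ell^\infty$-metric, which is a Helly graph. Take $u=0$, $v=(3n,0,0)$ and $T=\{(n,n,0),(n,-n,0)\}$. Both vertices $(2n,0,\pm n)$ are minimal upper bounds of $T$ in $I(u,v)$, and their $\delta$-distance is $n$.
\end{remark}

\section{Semihyperbolicity}\label{s:semi}

In this section we prove the following result.

\begin{theorem}\label{semi}
The group $\Gamma$ is semihyperbolic.
\end{theorem}

The \emph{eccentricity} $\ecc(z)$ of a vertex $z$ of a slice is its largest $\delta$-distance to a vertex of that slice. A \emph{center} is a vertex of least eccentricity.

\begin{lemma}\label{center}
Let $\Sigma$ and $\Sigma'$ be slices of subintervals $I(z,p)$ and $I(z',p')$, where $z\le p\le v$ and $z'\le p'\le v$. If their Hausdorff distance in $G$ is at most $2$, then any center of $\Sigma$ and any center of $\Sigma'$ are at distance at most $8h+36$.
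\end{lemma}

\begin{proof}
By Lemma \ref{delta}(5), both slice metrics are restrictions of $\delta_u$. By Lemma \ref{delta}(2,3), moving each argument of $\delta_u$ by at most $2$ changes its value by at most $4$. So if $x\in\Sigma$ and $x'\in\Sigma'$ are at distance at most $2$, their eccentricities differ by at most $4$.

Let $c$ and $c'$ be the two centers, and let $x\in\Sigma$ be within distance $2$ of $c'$. Then $\ecc(x)\le\ecc(c)+8$. Set $j=\delta(x,c)$, and let $m$ be a middle vertex of a geodesic of $\Sigma$ from $x$ to $c$. For every $w\in\Sigma$, the vertex $m$ is within $h$ of a geodesic from $w$ to $x$ or to $c$. Hence
\[
\delta(m,w)\le\max\{\delta(x,w),\delta(c,w)\}-\lfloor j/2\rfloor+2h.
\]
Since $\ecc(m)\ge\ecc(c)$, this gives $j\le4h+17$. Therefore $d(c,c')\le2j+2\le8h+36$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Let $c_t(u,v)$ be any center of $\Sigma_t(u,v)$, and put $c_t(u,v)=v$ for $t>d(u,v)$. Lemma \ref{center} applies to $\Sigma_t(u,v)$ and $\Sigma_{t+1}(u,v)$.

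It also applies to $\Sigma_t(u,v)$ and $\Sigma_t(u,v')$ when $v'$ is a lower neighbor of $v$ and $t\le|v'|$. Indeed, the second slice is contained in the first. A vertex of the first either lies in the second, or has a lower neighbor in $I(u,v')$ and is thus within distance $2$ of the second.

By (TC), moving $v$ to an arbitrary neighbor amounts to at most two such changes or their inverses. Moving $u$ is symmetric, up to a bounded shift of $t$. Thus there is a constant $C$ such that, for all choices of centers,
\[
d\bigl(c_t(u,v),c_{t'}(u',v')\bigr)\le C\bigl(1+|t-t'|+d(u,u')+d(v,v')\bigr).
\]
Moreover, $d(c_t(u,v),c_{t'}(u,v))\ge|t-t'|$ for $t,t'\le d(u,v)$.

Fix a vertex $o$. For each $g\in\Gamma$, choose a sequence of elements $g_t$ from $1$ to $g$ with $g_to$ at uniformly bounded distance from $c_t(o,go)$. Extend this choice to all pairs of elements by left translation. The group $\Gamma$ sends centers to centers, so the two inequalities show that we obtain an equivariant bounded quasi-geodesic bicombing.
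\end{proof}

\section{Automaticity}\label{s:auto}

The center of a slice depends on the whole slice, so the paths of Section \ref{s:semi} need not form a regular language. We now construct a second path system, defined by a local rule, and prove the following result.

\begin{theorem}\label{auto}
The group $\Gamma$ is automatic.
\end{theorem}

\subsection{Pointed sets}
Set $\lambda=M(\kappa)+\kappa$, $\rho=\lambda+1$ and $\mu=M(\rho)$, and fix a basepoint $u$. A nonempty down-set $S$ is \emph{pointed} if it has an upper bound and contains a vertex $t$ with $\delta(x,t)\le\lambda$ for all $x\in S$. By monotonicity of $\delta$, the vertex $t$ can be taken maximal in $S$; we then call it an \emph{apex}. For example, $\dn v$ is pointed with apex $v$.

A vertex $y$ is \emph{admissible} for $S$ if $S\cup\{y\}$ has an upper bound and $\delta(x,y)\le\rho$ for all $x\in S$. We define
\[
\Psi(S)=\bigcap\{\dn y:\ y\text{ is admissible for }S\}.
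\]
The upper bound may depend on $y$. This lets us apply Proposition \ref{lattice} while keeping $\Psi$ independent of the endpoint of the path being constructed.

\begin{lemma}\label{psi}
Let $S$ be a pointed set with apex $t$.
\begin{enumerate}
\item $\Psi(S)\subseteq\dn t$, and $\Psi(S)\subseteq\dn t'$ for every lower neighbor $t'$ of $t$.
\item Every maximal vertex of $\Psi(S)$ lies in $B_\mu(t)$.
\item $\Psi(S)$ is pointed.
\item If $S'$ is pointed and $S\subseteq S'$, then $\Psi(S)\subseteq\Psi(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because $t$ and its lower neighbors are admissible. Assertion (4) holds because every vertex admissible for $S'$ is admissible for $S$.

Let $Y$ be the set of admissible vertices. Each $y\in Y$ has a common upper bound $p_y$ with $t$, and $\delta(t,y)\le\rho$. By Lemma \ref{gate}(3), every vertex of $\Psi(S)$ lies below a vertex of $\Psi(S)\cap B_\mu(t)$. This proves (2).

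For (3), note that $\Psi(S)$ contains $u$ and has the upper bound $t$. For each $y\in Y$ choose a maximal lower bound $m_y$ of $\{t,y\}$. Let $w$ be a maximal lower bound of $\{m_y:y\in Y\}\subseteq I(u,t)$. Then $w\in\Psi(S)$.

Let $z\in\Psi(S)$. Proposition \ref{lattice}(2), applied in $I(u,p_y)$, gives $\delta(z,m_y)\le\kappa$ for every $y\in Y$. By Lemma \ref{gate}(2), some $z'\le z$ lies below all $m_y$ and satisfies $\delta(z,z')\le M(\kappa)$. Proposition \ref{lattice}(2), now applied in $I(u,t)$, gives $\delta(z',w)\le\kappa$. Hence $\delta(z,w)\le\lambda$.
\end{proof}

The point of (3) is that the bound $\lambda$ does not depend on $\rho$. Thus the error does not grow when $\Psi$ is iterated.

\subsection{Fellow traveler property}
Set $S_k(v)=\Psi^k(\dn v)$, and let $p_k(v)$ be any apex of $S_k(v)$. By Lemma \ref{psi},
\begin{equation}\label{chain}
p_{k+1}(v)\le p_k(v)\qquad\text{and}\qquad d(p_{k+1}(v),p_k(v))\le\mu .
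\end{equation}
The levels of the apexes decrease strictly until $S_k(v)=\{u\}$. Let $n(v)$ be the first index at which this happens.

\begin{lemma}\label{fellow}
For all vertices $v,v'$, all $k$, and all choices of apexes,
\[
|n(v)-n(v')|\le2d(v,v')\quad\text{and}\quad d(p_k(v),p_k(v'))\le2\lambda+2(\mu+2\lambda)\,d(v,v').
\]
\end{lemma}

\begin{proof}
Two apexes of the same set are at distance at most $2\lambda$. Suppose that $v'$ is a lower neighbor of $v$. By Lemma \ref{psi}(1), we have $S_1(v)\subseteq S_0(v')\subseteq S_0(v)$. By Lemma \ref{psi}(4),
\[
S_{k+1}(v)\subseteq S_k(v')\subseteq S_k(v)\qquad\text{for all }k.
\]
Hence $n(v')\le n(v)\le n(v')+1$. The second inclusion gives $\delta(p_k(v'),p_k(v))\le\lambda$. The first inclusion and \eqref{chain} give $\delta(p_k(v),p_k(v'))\le\mu+\lambda$. Therefore $d(p_k(v),p_k(v'))\le\mu+2\lambda$.

By (TC), arbitrary vertices $v$ and $v'$ are joined by a walk of length at most $2d(v,v')$ whose edges all change the level. The lemma follows.
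\end{proof}

\subsection{Local characterization}
Set $R=2\mu+\rho+1$. A \emph{configuration} is a triple $(u,S,t)$, where $S$ is pointed for the basepoint $u$, the vertex $t$ is an apex of $S$, and all maximal vertices of $S$ lie in $B_{2\mu}(t)$. Its \emph{state} consists of the vertex $t$, the set $\max S$ of maximal vertices, and the restriction of $d(u,\cdot)-d(u,t)$ to $B_R(t)$. Only finitely many states have a given vertex $t$.

A \emph{step} is a pair of configurations $(u,S^-,t^-)\to(u,S,t)$ with $S^-=\Psi(S)$ and $t^-\ne t$. By Lemma \ref{psi}(2), each triple $(u,S_k(v),p_k(v))$ is a configuration. As $k$ decreases from $n(v)$ to $0$, consecutive triples form steps.

\begin{lemma}\label{markov}
Let $\alpha\to\beta$ be a step, and let $\alpha'$ be a configuration with the same state as $\alpha$. Then there is a step $\alpha'\to\beta'$ such that $\beta'$ has the same state as $\beta$.
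\end{lemma}

\begin{proof}
Write $\alpha=(u,S^-,t^-)$ and $\beta=(u,S,t)$. Let $u'$ be the basepoint of $\alpha'$, and let $\le'$ be its order. We have $t^-\le t$, and so $t^-\le't$ by Lemma \ref{cone}. For $y\in B_R(t)$ we have $\delta_u(t^-,y)\le\delta_u(t,y)\le R$. Consequently,
\[
d(u,y)=\min_{w\in B_R(t^-)}\bigl(d(u,w)+d(w,y)\bigr).
\]
The same formula holds for $u'$. Thus $d(u,\cdot)-d(u',\cdot)$ is constant on $B_R(t)$. By Lemma \ref{cone},
\begin{equation}\label{same}
w\le y\iff w\le' y\qquad\text{for all }w\in B_{R-1}(t)\text{ and all vertices }y.
\end{equation}

Let $S'$ be the down-set generated by $\max S$ in the order $\le'$. By \eqref{same}, the sets $S$ and $S'$ have the same maximal vertices and the same upper bounds. Let $x\in\max S$ and $r\le\rho$. An inequality $\delta(x,y)\le r$ is witnessed by a vertex $w\in B_{2\mu+\rho}(t)$, so by \eqref{same} it holds for $u$ if and only if it holds for $u'$. Since $\delta$ is monotone, it follows that $\beta'=(u',S',t)$ is a configuration. It has the same state as $\beta$.

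Next, $S$ and $S'$ have the same admissible vertices. The inequalities for $\delta$ agree, as we have just seen. Suppose that they hold for a vertex $y$. Let $w\le x,y$ be one of the witnesses, and let $p$ be an upper bound of $S$. Then $w$ lies below $y$ and below $p$ in both orders. So each of $y\le p$ and $y\le'p$ is equivalent to $y\in I(w,p)$, which proves the assertion.

By \eqref{same}, the sets $\Psi(S)$ and $\Psi(S')$, computed for their respective basepoints, have the same intersection with $B_\mu(t)$. The two orders agree on this ball, and by Lemma \ref{psi}(2) it contains all maximal vertices of both sets. Hence $\max\Psi(S')=\max S^-$. This means that $\Psi(S')$ is the pointed set of $\alpha'$.
\end{proof}

\subsection{The automatic structure}

\begin{proof}[Proof of Theorem \ref{auto}]
Fix a vertex $o$ and $L\ge1$ such that the translates of $B_L(o)$ cover $G$. The set $\mathcal A=\{a\in\Gamma:d(o,ao)\le2L+\mu\}$ is a finite symmetric generating set of $\Gamma$.

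We define a finite nondeterministic automaton over $\mathcal A$. Its states are the states of those configurations $(u,S,t)$ for which $t\in B_L(o)$. There is a transition labeled $a$ from $\sigma$ to $\sigma'$ if some step has states $\sigma$ and $a\sigma'$. The initial state is that of $(o,\{o\},o)$. A state is accepting if $\max S=\{t\}$.

Let $a_1\cdots a_n$ be an accepted word, with run $\sigma_0,\dots,\sigma_n$, and put $g_i=a_1\cdots a_i$. By Lemma \ref{markov} and induction on $i$, there are consecutive steps with basepoint $o$ whose states are $\sigma_0,g_1\sigma_1,\dots,g_n\sigma_n$. The last pointed set is $\dn v$ for some vertex $v$. Hence $n=n(v)$ and, for a suitable choice of apexes,
\begin{equation}\label{run}
d\bigl(g_io,\,p_{n-i}(v)\bigr)\le L\qquad(0\le i\le n).
\end{equation}

Conversely, let $g\in\Gamma$, and choose $v\ne o$ with $d(v,go)\le1$. Then $n=n(v)\ge1$, and we can choose elements $g_0=1,g_1,\dots,g_n=g$ satisfying \eqref{run}. By \eqref{chain}, each $g_{i-1}^{-1}g_i$ belongs to $\mathcal A$, and the resulting word is accepted. Thus the language maps onto $\Gamma$.

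Finally, suppose that the values of two accepted words are equal or differ by a generator on the right. By \eqref{run}, the corresponding vertices $v$ and $v'$ are at bounded distance. By Lemma \ref{fellow}, the lengths of the words differ by a bounded amount, and $p_k(v)$ and $p_k(v')$ are at bounded distance for all $k$. Together with \eqref{chain} and \eqref{run}, this shows that the two words fellow travel synchronously.
\end{proof}

\begin{question}
Is every group satisfying the hypotheses of Theorem \ref{main} biautomatic?
\end{question}

Our argument does not decide this, because it gives no control on the iterates of $\Psi$ when the basepoint moves. The next section gives a positive answer for pseudo-modular graphs.

\section{Helly theorem}\label{s:helly}

Throughout this section, $G$ is also pseudo-modular.

\begin{theorem}\label{helly}
The graph $G$ is coarse Helly.
\end{theorem}

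The proof rests on two lemmas.

\begin{lemma}\label{trace}
A nonempty intersection of a ball $B$ with a slice $\Sigma$ is an isometric subgraph of $\Sigma$.
\end{lemma}

\begin{proof}
Let $p,q\in\Sigma\cap B$ with $\delta(p,q)=j\ge1$, and take $a$ and $b$ as in Lemma \ref{step}. The balls $B_1(a)$ and $B_{j-1}(b)$ intersect, since $d(a,b)=j$. They meet $B$ in $p$ and in $q$, respectively. So the three balls have a common vertex $p'$, which is a neighbor of $a$ in $I(a,b)$. By Lemma \ref{step}, $p'\in\Sigma\cap B$ is adjacent to $p$ in $\Sigma$ and is closer to $q$. We conclude by induction on $j$.
\end{proof}

\begin{lemma}\label{four}
There is a constant $C$ such that for any four pairwise intersecting balls $B^1,\dots,B^4$, the sets $B^1\cap B^2\cap B^3$ and $B^1\cap B^2\cap B^4$ are at distance at most $C$.
\end{lemma}

\begin{proof}
Let $n$ be the minimum of $\max_i d(z,B^i)$ over all vertices $z$, and let $z_0$ attain it. We may assume that $n\ge1$.

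We first replace the balls by balls of radius at most $6n$. By pseudo-modularity, there are vertices $p_{ij}=p_{ji}\in B^i\cap B^j\cap B_n(z_0)$. Apply Lemma \ref{gate}(1) to the three vertices $p_{ij}$, $j\ne i$, taking the center of $B^i$ as basepoint. We obtain a common lower bound $x_i$ within distance $4n$ of one of them. Let $A^i$ be the smallest ball centered at $x_i$ that contains these three vertices. Its radius is at most $6n$, and $A^i\subseteq B^i$. The balls $A^i$ pairwise intersect, so we can choose
\[
p\in A^1\cap A^2\cap A^3,\quad q\in A^1\cap A^2\cap A^4,\quad p_1\in A^1\cap A^3\cap A^4,\quad p_2\in A^2\cap A^3\cap A^4.
\]
Since $d(p,q)\le12n$, it remains to bound $n$.

\begin{claim}\label{paths}
Any two vertices of $A^i\cap A^j$ are joined by a path of $X_2(A^i\cap A^j)$ of length $O(n)$. Consecutive vertices of this path either are adjacent in $G$, or have a common neighbor in $A^i$ and a common neighbor in $A^j$.
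\end{claim}

\begin{proof}
Let $A^i=B_r(x)$ and $A^j=B_s(y)$, and let $w$ lie in both balls. Take a quasi-median $w'x'y'$ of $w,x,y$, and follow geodesics from $w$ to $w'$ and from $w'$ to $x'$. The quasi-median is strongly equilateral, so the distances to $x$ and to $y$ do not increase along the way. From $x'$, follow a geodesic between $x$ and $y$ to the slice $\Sigma_t(x,y)$, where $t=\min\{r,d(x,y)\}$. This path also stays in both balls.

The slice is contained in both balls and has $\delta$-diameter at most $t$. The ends of each of its edges have a common neighbor closer to $x$ and a common neighbor closer to $y$. The claim follows.
\end{proof}

Join each pair among $p,q,p_1,p_2$ by such a path, in the two balls that contain the pair by construction. Let $\ell$ be the loop $p_1pp_2qp_1$. Its four sides lie in $A^1\cap A^3$, $A^2\cap A^3$, $A^2\cap A^4$ and $A^1\cap A^4$.

The path $pq$ splits $\ell$ into a loop in $A^1$ and a loop in $A^2$. By Claim \ref{paths} and Lemma \ref{fill}, with the centers of these balls as basepoints, $\ell$ bounds a $2$-chain with $O(n^2)$ vertices, all in $A^1\cup A^2$. Using the path $p_1p_2$ instead, we obtain such a chain in $A^3\cup A^4$. By Lemma \ref{two}, $\ell$ bounds a $2$-chain $c$ of $X_\eta(G)$, where $\eta=o(n)$, whose vertices are within distance $\eta$ of both unions.

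Define
\[
F(z)=\bigl(d(z,A^1)-d(z,A^2),\ d(z,A^3)-d(z,A^4)\bigr)\in\mathbb R^2,
\]
and extend $F$ affinely over the simplices of $c$ and the edges of $\ell$. The four sides of $\ell$ are mapped into the four closed quadrants in cyclic order. If $F$ avoided the origin, then $F(\ell)$ would wind once around it, which is impossible since $\ell=\partial c$.

So $F$ vanishes at a point of some simplex. At a vertex $z$ of this simplex, both coordinates of $F$ have absolute value at most $2\eta$. Hence $z$ is within distance $3\eta$ of all four balls $A^i\subseteq B^i$. Thus $n\le3\eta=o(n)$, and $n$ is bounded by a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{helly}]
Consider a family of pairwise intersecting balls, and let $B_r(u)$ be one of them. Decrease $r$ as far as possible while keeping the family pairwise intersecting. If $r=0$, then $u$ lies in all the balls. Otherwise the family contains a ball $B_s(v)$ with $d(u,v)=r+s$. Then $B_r(u)\cap B_s(v)$ is the finite slice $\Sigma=\Sigma_r(u,v)$.

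By pseudo-modularity, every ball $B$ of the family meets $\Sigma$. The sets $B\cap\Sigma$ are uniformly quasiconvex in $\Sigma$, by Lemma \ref{trace} and Theorem \ref{hyp}. They are pairwise at $\delta$-distance at most $C$, by Lemma \ref{four}. By Theorem \ref{CDV}, some vertex of $\Sigma$ is at bounded distance from all of them.
\end{proof}

Since $G$ has $1$-stable intervals, Theorems \ref{helly} and \ref{CH} show that $\Gamma$ is Helly and biautomatic. Together with Theorems \ref{semi} and \ref{auto}, this completes the proof of Theorem \ref{main}.

\begin{remark}
Neither hypothesis of Theorem \ref{helly} can be dropped. The triangular grid is weakly modular and $\mathbb Z^2$ acts on it geometrically, while the cubic grid $\mathbb Z^3$ is modular. Neither graph is coarse Helly \cite{Helly}.
\end{remark}

\begin{question}
Are weakly modular groups of arbitrary dimension automatic? Are they semihyperbolic?
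\end{question}

\end{document}
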